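# Velocity feedback's sharp loss against LQG in stochastic vibration systems

Claude

*Autonomous unpublished manuscript*

**Abstract**: Stochastic averaging suggests that displacement feedback can be removed from an LQG controller without loss. We determine the loss without averaging. The setting is a linear structure with $n$ degrees of freedom, any number of actuators, an energy cost, and white noise entering through the actuator channels. With classical damping, an explicit velocity feedback costs at most $\max\{2,\sqrt{2n}\}$ times the optimum over all causal controls, and this constant is sharp for every $n$. With arbitrary viscous damping the sharp factor is $(2+o(1))n$. Neither result assumes weak control or light damping. For classical damping, separated frequencies and control of order $\varepsilon$, the factor is $1+O(\varepsilon^2)$ uniformly in $n$. Exact examples show that simply deleting the LQG displacement gains can give infinite cost, and that no finite factor exists for unrestricted load locations.

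**Keywords**: Velocity feedback, LQG control, Stochastic vibration, Stochastic averaging, Reciprocity

## 1. Introduction

Luo (2011) found that the displacement gain of the LQG controller drops out of the averaged energy equation of a linear oscillator. That paper proposed keeping only the velocity gain, a strategy called vLQG. The argument is asymptotic and treats one mode at a time, so it does not bound the loss in the actual structure.

Related approximations underlie low-authority control (Aubrun 1980), approximate modal Riccati solutions (Gawronski 2004) and control by stochastic averaging (Zhu, Ying and Soong 2001). The exact results answer different questions. They concern stability of collocated velocity feedback (Balas 1979), necessary conditions for optimal static gains (Levine and Athans 1970), optimal damping matrices (Cox et al. 2004) and optimal dynamic passive feedback (Scruggs 2025). Closest to our subject, Pates (2022) and Hastir and Jacob (2025) obtain simple optimal controllers for special passive systems with costs on the port variables.

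To our knowledge, no earlier work bounds the cost of static velocity feedback by a multiple of the LQG energy cost that depends on $n$ alone. Section 3 proves such bounds and constructs the gains. Section 4 proves that they are sharp.

## 2. Stochastic averaging and exact cost bounds for linear vibration systems

In mass-normalized modal coordinates, consider

$$\ddot q+C\dot q+\Omega^2q=B_0(u+\xi),\qquad q(0)=\dot q(0)=0. \tag{1}$$

Here $\Omega=\operatorname{diag}(\omega_i)\succ0$, $C=C^T\succeq0$, and $\xi$ is unit Gaussian white noise in $\mathbb R^m$. The matrix $B_0\ne0$ has rows $b_i^T$, and we put $\beta_i=|b_i|^2$. The load is called *matched* because it enters through $B_0$, which is automatic for a single oscillator. The damping is *classical* if $C=\operatorname{diag}(\gamma_i)$.

With $x=(\Omega q,\dot q)$, Eq. (1) becomes

$$\dot x=Ax+B(u+\xi),\qquad A=\begin{bmatrix}0&\Omega\\-\Omega&-C\end{bmatrix},\qquad B=\begin{bmatrix}0\\B_0\end{bmatrix}. \tag{2}$$

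We assume that $(A,B)$ is stabilizable. Put $D=\operatorname{diag}(0,C)$ and $\Theta=\operatorname{diag}(-I,I)$. Passivity and reciprocity (Willems 1972) are expressed by

$$A+A^T=-2D,\qquad \Theta A\Theta=A^T,\qquad \Theta B=B. \tag{3}$$

The total energy is $|x|^2/2$, and the cost is

$$J(u)=\limsup_{T\to\infty}\frac1T\,E\int_0^T(|x|^2+|u|^2)\,dt. \tag{4}$$

A scalar control weight and a scalar noise intensity can be removed by rescaling. Let $J_*$ be the infimum over all non-anticipating controls, and $J_v$ the infimum over stabilizing laws $u=-G\dot q$.

**Averaging.** For classical damping, modes with $b_i=0$ stay at rest and are omitted. Consider

$$u=-\sum_i d_ib_i\dot q_i,\qquad d_i=\mu_i/\beta_i . \tag{5}$$

Formal averaging gives the modal energy $H_i$ the drift $\beta_i/2-(\gamma_i+\mu_i)H_i$. It predicts the cost

$$\sum_i\frac{2\beta_i+\mu_i^2}{2(\gamma_i+\mu_i)}. \tag{6}$$

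The minimizer and minimum of (6) are

$$\mu_i=\sqrt{\gamma_i^2+2\beta_i}-\gamma_i,\qquad J_{av}=\sum_i\mu_i. \tag{7}$$

Denote the resulting law by $u_{av}$. Averaging only motivates this choice and is not used in any proof.

**Exact bounds.** We need two standard facts. The first is the dissipation inequality (Willems 1971). For symmetric $P$,

$$A^TP+PA+I\succeq PBB^TP\quad\Longrightarrow\quad J_*\ge\operatorname{tr}B^TPB. \tag{8}$$

Indeed, Itô's formula gives $\frac d{dt}E\,x^TPx+E(|x|^2+|u|^2)\ge\operatorname{tr}B^TPB$. Finite cost implies $\liminf E|x(T)|^2/T=0$, so time averaging proves (8).

Second, the full-state LQG law $u=-B^TP_*x$ attains $J_*=\operatorname{tr}B^TP_*B$, where $P_*$ is the stabilizing Riccati solution. With $M=(\mathrm i\omega-A)^{-1}B$, Kalman's return difference identity (Anderson and Moore 1990) gives

$$\left|\frac{\det(\mathrm i\omega-A+BB^TP_*)}{\det(\mathrm i\omega-A)}\right|^2=\det(I+M^*M). \tag{9}$$

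Neither characteristic polynomial has a root in the open right half-plane. Also $\int_{-R}^R\ln|\mathrm i\omega-s|^2d\omega=4R\ln R-4R+2\pi|\operatorname{Re}s|+o(1)$. Summing over the roots gives

$$J_*=\frac1{2\pi}\int_{-\infty}^{\infty}\ln\det(I+M^*M)\,d\omega. \tag{10}$$

## 3. The limitation of displacement feedback in stochastic vibration control

### 3.1 Classical damping

We first show that the averaged prediction is a guaranteed cost. Equation (7) gives

$$1-\gamma_id_i=\beta_id_i^2/2>0. \tag{11}$$

The matrix $\Gamma=\operatorname{diag}(d_1,\dots,d_n,d_1,\dots,d_n)$ commutes with $A$ and $A^T$, and $u_{av}=-B^T\Gamma x$. Without noise,

$$\tfrac d{dt}x^T\Gamma x=-2x^T\Gamma Dx-2|u_{av}|^2.$$

A closed-loop eigenvector $x$ with eigenvalue $s$, $\operatorname{Re}s\ge0$, would therefore have $\operatorname{Re}s=0$, $Dx=0$ and $B^T\Gamma x=0$. Then $A^T\Gamma x=-s\Gamma x$, contradicting stabilizability. So the loop is stable.

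The stationary Itô balance for $x^T\Gamma x$ is $E|u_{av}|^2=\sum_i(\mu_i/2-\gamma_id_iE\dot q_i^2)$. Hence

$$J(u_{av})=\sum_i\left[\omega_i^2Eq_i^2+(1-\gamma_id_i)E\dot q_i^2+\mu_i/2\right]. \tag{12}$$

Fix $i$ and eliminate the other modes. Define

$$S(s)=\Big(I+\sum_{j\ne i}\frac{d_jb_jb_j^T}{s+\gamma_j+\omega_j^2/s}\Big)^{-1},\qquad \sigma=d_ib_i^TSb_i,$$

$$F=\frac1{s+\gamma_i+\sigma+\omega_i^2/s},\qquad \hat F=\frac1{s+\omega_i^2/(s+\gamma_i+\sigma)}=\frac1s-\frac{\omega_i^2}{s^2}F.$$

The transfer function from $\xi$ to $\dot q_i$ is $Fb_i^TS$.

For $\operatorname{Re}s\ge0$, away from finitely many imaginary points, the Hermitian part of $S^{-1}$ is at least $I$. Thus $SS^*\preceq(S+S^*)/2\preceq I$, which gives

$$d_i|b_i^TS|^2\le\operatorname{Re}\sigma\le|\sigma|\le\mu_i.$$

On the imaginary axis, $\operatorname{Re}F=|F|^2(\gamma_i+\operatorname{Re}\sigma)$ and $\operatorname{Re}\hat F=(\omega_i^2/\omega^2)\operatorname{Re}F$. The spectra of $\dot q_i$ and $\omega_iq_i$ therefore satisfy

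$$|Fb_i^TS|^2\le\frac{\beta_i}{\gamma_i+\mu_i}\operatorname{Re}F,\qquad \frac{\omega_i^2}{\omega^2}|Fb_i^TS|^2\le\frac{\beta_i}{\gamma_i+\mu_i}\operatorname{Re}\hat F. \tag{13}$$

Both $F$ and $\hat F$ are positive real and asymptotic to $1/s$. For real $s>0$, the Poisson inequality gives

$$sF(s)\ge\frac1\pi\int\frac{s^2\operatorname{Re}F(\mathrm i\omega)}{s^2+\omega^2}\,d\omega.$$

Letting $s\to\infty$ yields $\frac1{2\pi}\int\operatorname{Re}F\le\frac12$, and likewise for $\hat F$. By (13), both $E\dot q_i^2$ and $\omega_i^2Eq_i^2$ are at most $\beta_i/[2(\gamma_i+\mu_i)]$. Their coefficients in (12) are positive by (11), and substitution gives (6). Thus $J(u_{av})\le J_{av}$.

To compare with $J_*$, put

$$\nu=\Big\|\sum_ib_ib_i^T/\beta_i\Big\|\le n,\qquad\kappa=\max\{2,\sqrt{2\nu}\},$$

and take $P=\Gamma/\kappa$ in (8). Only the velocity block needs checking. By (11), for every $v\in\mathbb R^n$,

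$$\sum_i\Big(1-\frac{2\gamma_id_i}\kappa\Big)v_i^2\ge\frac12\sum_i\beta_id_i^2v_i^2\ge\frac1{\kappa^2}\Big|\sum_id_ib_iv_i\Big|^2.$$

So $J_*\ge J_{av}/\kappa$. We have proved the following.

**Theorem 1.** *For classical damping, $u_{av}$ is stabilizing and*

$$J_v\le J(u_{av})\le J_{av}\le\max\{2,\sqrt{2\nu}\}\,J_*\le\max\{2,\sqrt{2n}\}\,J_*. \tag{14}$$

### 3.2 Separated frequencies

Keep classical damping and suppose the frequencies are distinct. Then $\operatorname{tr}M^*M=\sum_i\varphi_i$, where

$$\varphi_i=\frac{\beta_i(\omega^2+\omega_i^2)}{(\omega^2-\omega_i^2)^2+\gamma_i^2\omega^2}\le\frac{\beta_i}{(|\omega|-\omega_i)^2}. \tag{15}$$

For $a,b\ge0$ we have $\ln(1+a)+\ln(1+b)-\ln(1+a+b)\le ab/(1+a+b)$. Adding one mode at a time gives

$$\ln\Big(1+\sum_i\varphi_i\Big)\ge\sum_i\ln(1+\varphi_i)-\sum_{i<j}\frac{\varphi_i\varphi_j}{1+\varphi_i+\varphi_j}.$$

By (15) and the triangle inequality, $(\omega_i-\omega_j)^2\varphi_i\varphi_j\le2(\beta_i\varphi_j+\beta_j\varphi_i)$. Using also $\varphi/(1+\varphi)\le\ln(1+\varphi)$ and $\det(I+M^*M)\ge1+\operatorname{tr}M^*M$, we obtain

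$$\ln\det(I+M^*M)\ge\sum_i\Big(1-2\sum_{j\ne i}\frac{\beta_j}{(\omega_i-\omega_j)^2}\Big)\ln(1+\varphi_i). \tag{16}$$

By (10), $\frac1{2\pi}\int\ln(1+\varphi_i)$ is the optimal cost of mode $i$ alone. The direct calculation (29) below shows that it is at least $(1-\beta_i/(8\omega_i^2))\mu_i$. Integrating (16) proves the next result.

**Theorem 2.** *For classical damping, let*

$$\eta=\max_i\Big[\frac{\beta_i}{8\omega_i^2}+2\sum_{j\ne i}\frac{\beta_j}{(\omega_i-\omega_j)^2}\Big].$$

*If $\eta<1$, then*

$$(1-\eta)J_{av}\le J_*\le J_v\le J(u_{av})\le J_{av}. \tag{17}$$

Suppose $|b_i|\le\varepsilon$ and the numbers $0,\omega_1,\dots,\omega_n$ are at least $\delta$ apart. Then $\eta\le(\frac18+\frac{2\pi^2}3)\varepsilon^2/\delta^2<7\varepsilon^2/\delta^2$. This is a rigorous form of Luo's observation, uniform in the damping and in the numbers of modes and actuators.

### 3.3 Arbitrary damping

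The modal argument is unavailable when $C$ is not diagonal. We build the gain from the free motion instead. For $\lambda>0$ let

$$Z=\lambda\int_0^\infty e^{-\lambda t}e^{A^Tt}e^{At}dt,\qquad Y=I-Z,\qquad\tilde Y=\Theta Y\Theta.$$

Since $e^{At}$ is a contraction, all three matrices lie between $0$ and $I$. Integration by parts and (3) give

$$A^TZ+ZA=-\lambda Y,\qquad A^TY+YA=\lambda Y-2D,\qquad A\tilde Y+\tilde YA^T=\lambda\tilde Y-2D. \tag{18}$$

By (3), the Frobenius norm $\psi(t)=\|e^{At}B\|_F=\|e^{A^Tt}B\|_F$ is non-increasing. Put

$$a(\lambda)=\int_0^\infty e^{-\lambda t}\psi^2dt,\qquad\ell(\lambda)=\int_0^\infty e^{-\lambda t}\psi\,dt.$$

The function $a$ is positive, continuous and decreasing, so $a(\lambda_0)=\lambda_0$ for a unique $\lambda_0>0$. At $\lambda=\lambda_0$, the matrix $P=Z/\lambda_0$ has $\operatorname{tr}B^TPB=\lambda_0$. Hence $A^TP+PA+I=\lambda_0P\succeq PBB^TP$, and (8) gives

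$$J_*\ge\lambda_0. \tag{19}$$

**The feedback.** Fix $\lambda\ge\lambda_0$ and put $\theta=\lambda\ell^2$ and $\tau=\lambda_0+3\theta$. Cauchy–Schwarz gives $\theta\le a(\lambda)\le\lambda_0$. Define

$$u_\lambda=-g^Tx,\qquad g=\frac{(I+\Theta)ZB}{2\tau}=\frac{(2I-Y-\tilde Y)B}{2\tau}. \tag{20}$$

This is velocity feedback, because $(I+\Theta)/2$ projects onto the velocities. Monotonicity of $\psi$ gives

$$\|Ze^{At}B\|_F\le\lambda\ell\quad(t\ge0),\qquad\|g\|_F\le\lambda\ell/\tau. \tag{21}$$

**A storage function.** Consider the adjoint closed loop

$$\dot z=A^Tz-gy,\qquad y=B^Tz,\qquad z(0)=z_0.$$

Write $\|\cdot\|$ for the norm of $L^2(0,T)$. The covariance $X_T$ of $x(T)$ satisfies $z_0^TX_Tz_0=\|y\|^2$, so it suffices to bound $\|y\|$. Introduce a forward and a backward filter:

$$\dot h=(A^T-\lambda)h+By,\quad h(0)=0;\qquad\dot k=(\lambda-A)k-By,\quad k(T)=0.$$

Young's convolution inequality gives $\|h\|,\|k\|\le\ell\|y\|$. From (3) and (18),

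$$\begin{aligned}
\tfrac d{dt}\,\tau|z|^2&=-2\tau z^TDz-2|y|^2+y^TB^T(Y+\tilde Y)z,\\
\tfrac d{dt}\,h^T\tilde Yz&=-2h^TDz+y^TB^T\tilde Yz-h^T\tilde Ygy,\\
\tfrac d{dt}\,k^TYz&=2k^TZDz-y^TB^TYz-k^TYgy.
\end{aligned}$$

The last line uses $\lambda Y-A^TY+YA^T=2ZD$. Set

$$W=\tau|z|^2-h^T\tilde Yz+k^TYz,\qquad p=h+Zk.$$

Then

$$\dot W=-2\tau z^TDz+2p^TDz-2|y|^2+(\tilde Yh-Yk)^Tgy.$$

The first two terms sum to at most $p^TDp/(2\tau)$. Since $k(T)=0$, we also have $W(T)\ge-|p(T)|^2/(4\tau)$. Integrating and using (21),

$$2\|y\|^2\le\tau|z_0|^2+k(0)^TYz_0+\frac Q{2\tau}+\frac{2\theta}\tau\|y\|^2, \tag{22}$$

where $Q=\int_0^Tp^TDp\,dt+\frac12|p(T)|^2$.

**The bound on $Q$.** By (18), $\dot p=A^Tp+\lambda(k-h)+YBy$. With $w=ZBy$, the energy balance for $p$ is

$$Q=\tfrac12|p(0)|^2+\int_0^Th^TBy\,dt+\int_0^T\big[\lambda(h^TYk-|h|^2+k^TZk)+(Yk-h)^Tw\big]dt. \tag{23}$$

We bound its three terms in order.

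1. We have $p(0)=\int_0^Te^{-\lambda t}Ze^{At}By\,dt$. By (21), $\frac12|p(0)|^2\le\frac14\theta\|y\|^2$.

2. The signal $B^Th$ is the convolution of $y$ with $e^{-\lambda t}(e^{At/2}B)^Te^{A^Tt/2}B$. This kernel has norm at most $e^{-\lambda t}\psi(t/2)^2$, whose integral is $2a(2\lambda)\le2\lambda_0$. The second term is thus at most $2\lambda_0\|y\|^2$.

3. Maximizing the last integrand over $h$, and using $Y^2/2+Z\preceq I$, bounds it by
$$\frac{|\lambda Yk+w|^2}{4\lambda}+\lambda k^TZk\le\lambda|k|^2+\frac{|w|^2}{2\lambda}.$$
Its integral is at most $\frac32\theta\|y\|^2$.

Hence $Q\le(2\lambda_0+2\theta)\|y\|^2$. As $\tau=\lambda_0+3\theta$, inequality (22) reduces to

$$\|y\|^2\le\tau|z_0|^2+k(0)^TYz_0. \tag{24}$$

**The cost.** Let $\rho(z_0)^2=\int_0^\infty e^{-2\lambda t}|B^Te^{A^Tt}Yz_0|^2dt$. Then $|k(0)^TYz_0|\le\rho(z_0)\|y\|$, so (24) gives

$$\|y\|\le\sqrt\tau\,|z_0|+\rho(z_0)\qquad\text{for every }T.$$

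Thus $X=\lim X_T$ is finite. The loop is stable: by stabilizability, an adjoint eigenvector with $\operatorname{Re}s\ge0$ would produce an output outside $L^2(0,\infty)$.

The sum of $\rho^2$ over any orthonormal basis is at most $\lambda_0$. Therefore $\operatorname{tr}X\le(\sqrt{2n\tau}+\sqrt{\lambda_0})^2$ and $X\preceq4\tau I$. With (21),

$$J(u_\lambda)=\operatorname{tr}X+\operatorname{tr}g^TXg\le\big(\sqrt{2n\tau}+\sqrt{\lambda_0}\big)^2+\frac{4\lambda\theta}\tau. \tag{25}$$

**Choice of $\lambda$.** The choice $\lambda=\lambda_0$, together with $4\theta\le\tau\le4\lambda_0$, already gives a bound linear in $n$. For the sharp leading constant we use Hilbert's inequality, $\iint f(s)f(t)(s+t)^{-1}ds\,dt\le\pi\int f^2$ on $(0,\infty)$. It gives

$$\int_{\lambda_0}^\infty\theta(\lambda)\frac{d\lambda}\lambda=\iint\frac{e^{-\lambda_0(s+t)}\psi(s)\psi(t)}{s+t}\,ds\,dt\le\pi\lambda_0.$$

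For $n\ge2$, a minimizer $\lambda_1$ of $\theta$ on $[\lambda_0,n\lambda_0]$ therefore has $\theta\le\pi\lambda_0/\ln n$. It also has $4\lambda_1\theta/\tau\le4n\theta$. Substituting both choices in (25) and using (19) proves the general result.

**Theorem 3.** *For every $C\succeq0$, the velocity laws (20) are stabilizing, and*

$$J(u_{\lambda_0})\le\big[(\sqrt{8n}+1)^2+1\big]J_*. \tag{26}$$

*For $n\ge2$,*

$$\frac{J(u_{\lambda_1})}{J_*}\le\Big(\sqrt{2n\big(1+\tfrac{3\pi}{\ln n}\big)}+1\Big)^2+\frac{4\pi n}{\ln n}=2n+O\Big(\frac n{\ln n}\Big). \tag{27}$$

### 3.4 Wide-band excitation

Replace $B_0\xi$ by a centred stationary Gaussian load with spectral matrix between $s_-B_0B_0^T$ and $s_+B_0B_0^T$ at all frequencies, where $s_->0$. A stable linear law then costs at most $s_+$ times its white-noise cost.

For a lower bound, represent the load as $\sqrt{s_-}B_0\xi+\zeta$ with $\zeta$ independent of $\xi$. For any causal control, the pair $x-E[x\mid\zeta]$, $u-E[u\mid\zeta]$ solves the white-noise system with intensity $s_-$. It does not anticipate $\xi$, and its second moments are no larger than those of $x,u$. So every causal control costs at least $s_-J_*$.

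The cost ratios in Theorems 1–3 therefore remain valid after multiplication by $s_+/s_-$.

## 4. Example

### 4.1 Control of an SDOF linear system

Take $n=m=1$ and drop the indices. Write the LQG force as $bu=-k_dq-k_v\dot q$. The diagonal entries of the Riccati equation give

$$k_d^2+2\omega^2k_d=\beta\omega^2,\qquad k_v^2+2\gamma k_v=\beta+2k_d=2\beta-\frac{k_d^2}{\omega^2}, \tag{28}$$

with $0<k_d\le\beta/2$ and $J_*=k_v$. For one mode, formula (6) is exact for every stabilizing velocity gain, so $J_v$ equals the value $\mu$ in (7). Since $k_v\le\mu$ and $\mu(\mu+2\gamma)=2\beta$,

$$\frac{J_*}\mu\ge\frac{k_v(k_v+2\gamma)}{\mu(\mu+2\gamma)}=1-\frac{k_d^2}{2\beta\omega^2}\ge1-\frac\beta{8\omega^2}. \tag{29}$$

For $\gamma=0$, Eq. (28) gives $J_*/J_v=1-\beta/(16\omega^2)+O(\beta^2/\omega^4)$. The order of the error in Theorem 2 is therefore exact.

Substituting $k_v$ in (6) gives

$$J_{vLQG}=J_*+\frac{k_d^2}{2\omega^2(\gamma+k_v)}. \tag{30}$$

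Under white noise vLQG is thus strictly worse than LQG. The tables of Luo (2011) use filtered excitation and concern a different comparison.

### 4.2 Control of an MDOF linear system

Consider an undamped structure with one actuator and an arbitrary load distribution, such as a frame under white ground acceleration:

$$\ddot q_i+\omega_i^2q_i=b_i(u+e_i\xi),\qquad u=-\sum_j\mu_j\dot q_j/b_j. \tag{31}$$

The frequencies are distinct, $b_i\ne0$, and the $\mu_j$ are now free. The matched case is $e_i\equiv1$.

The ratio of the odd and even parts of the characteristic polynomial is $\sum_j\mu_js/(s^2+\omega_j^2)$. By the Hermite–Biehler criterion, the loop is stable exactly when all $\mu_j>0$.

**Exact cost.** Explicit Lyapunov solutions for rank-one damping go back to Veselić (1990). We derive the form needed here. Put $\Lambda_i=\omega_i^2$ and $r_i=q_i/b_i$, and define the stationary moments

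$$R_{ij}=Er_ir_j,\qquad T_{ij}=Er_i\dot r_j=-T_{ji},\qquad V_{ij}=E\dot r_i\dot r_j,\qquad s_i=Eur_i=-\sum_j\mu_jT_{ij}.$$

The Itô balances for $\dot r_i^2$, $\dot r_i\dot r_j$ and $r_i\dot r_j$ are

$$\sum_j\mu_jV_{ij}=\frac{e_i^2}2,\qquad(\Lambda_j-\Lambda_i)T_{ij}=\frac{(e_i-e_j)^2}2,\qquad V_{ij}=\Lambda_jR_{ij}-s_i. \tag{32}$$

Hence $Eu^2=\frac12\sum_i\mu_ie_i^2$. Symmetry of $R$ and $V$ gives $V_{ij}=(\Lambda_is_i-\Lambda_js_j)/(\Lambda_j-\Lambda_i)$ for $j\ne i$.

Fix $i$, and for $j\ne i$ put $c_j=\mu_j/(\Lambda_j-\Lambda_i)$ and $t_j=e_j-e_i$. With sums omitting $i$, the first equation of (32) becomes

$$2\mu_iV_{ii}=e_i^2+\Lambda_i\sum_jc_j\sum_kc_kt_k^2+\mu_i\sum_j\frac{c_j\Lambda_jt_j^2}{\Lambda_j-\Lambda_i}-\sum_{j\ne k}\frac{c_j\Lambda_j\mu_k(t_j-t_k)^2}{\Lambda_k-\Lambda_j}.$$

Now $c_j\Lambda_j\mu_k-c_k\Lambda_k\mu_j=\Lambda_ic_jc_k(\Lambda_k-\Lambda_j)$. Symmetrizing, the last sum equals $\frac12\Lambda_i\sum_{j,k}c_jc_k(t_j-t_k)^2$. The second and fourth terms therefore combine to $\Lambda_i(\sum_jc_jt_j)^2$. Mode $i$ contributes $b_i^2(2V_{ii}+s_i)$ to $E|x|^2$, so

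$$J=\sum_i\left\{\frac{b_i^2}{\mu_i}\Big[e_i^2+\Lambda_i\Big(\sum_{j\ne i}\mu_j\frac{e_j-e_i}{\Lambda_j-\Lambda_i}\Big)^2\Big]+\frac{\mu_ie_i^2}2+\frac{b_i^2}2\sum_{j\ne i}\mu_j(\Lambda_i+\Lambda_j)\Big(\frac{e_j-e_i}{\Lambda_j-\Lambda_i}\Big)^2\right\}. \tag{33}$$

Every term is convex on the positive orthant. Optimal velocity feedback for (31) is thus a convex problem in the gains themselves.

**Sharpness of Theorems 1 and 3.** Take a matched load and $b_i=n^{-1/2}$. Add a damper at the actuator, so that $C=\gamma B_0B_0^T$. Let the $\mu_i$ describe the combined damper and control force.

By (32), $V$ is diagonal, with $V_{ii}=\Lambda_iR_{ii}=1/(2\mu_i)$. The active force is $-\sum_i(\mu_i-\gamma/n)\dot r_i$. For any distinct frequencies, therefore,

$$J_v=\sum_i\min_{\mu_i>0}\Big[\frac1{n\mu_i}+\frac{(\mu_i-\gamma/n)^2}{2\mu_i}\Big]=\sqrt{\gamma^2+2n}-\gamma. \tag{34}$$

Set $\omega_j=j\delta$ and let $\delta\to0$. In (10), $|M|^2\to1/(\omega^2+\gamma^2)$ for $\omega\ne0$.

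To pass to the limit, write $M=M_0/(1+\gamma B^TM_0)$, where $M_0$ is the undamped response. Since $B^TM_0$ is imaginary, $|M|\le|M_0|$. By (15), the integrand is bounded by $\sum_j\ln(1+\beta_j/(|\omega|-\omega_j)^2)$. These bounds converge in $L^1$ by continuity of translation. Generalized dominated convergence gives $J_*\to\sqrt{\gamma^2+1}-\gamma$, and so

$$\frac{J_v}{J_*}\longrightarrow\frac{\sqrt{\gamma^2+2n}-\gamma}{\sqrt{\gamma^2+1}-\gamma}. \tag{35}$$

This equals $\sqrt{2n}$ at $\gamma=0$ and tends to $2n$ as $\gamma\to\infty$. For $n=1$ all damping is classical. Together with Theorems 1 and 3, this proves the main result.

**Theorem 4.** *Over all stabilizable systems (1) with $n$ degrees of freedom,*

$$\sup_{\text{classical damping}}\frac{J_v}{J_*}=\max\{2,\sqrt{2n}\},\qquad 2n\le\sup_{C\succeq0}\frac{J_v}{J_*}\le2n+O\Big(\frac n{\ln n}\Big). \tag{36}$$

The loss persists under weak control. Take $\gamma=0$ and $\omega_j=\omega_0+j\delta$. The same limit argument reduces $J_*$ to the single-mode optimum with $\beta=1$, which is at most $\sqrt2$. The limiting ratio is then at least $\sqrt n$, however large $\omega_0$ is. For closely spaced modes, displacement feedback matters at leading order.

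**Unmatched load.** In (31) take $n=2$, $b=(1,1)$, $\omega=(\delta,2\delta)$ and $e=(1,1+\sqrt\delta)$, with $\delta\le1$. Two terms of (33) give, for every stabilizing velocity gain,

$$J\ge\frac1{\mu_2}+\frac{5\mu_2}{18\delta}\ge\delta^{-1/2}.$$

Let $P_\delta$ be the Riccati solution. If $(x(t),u(t))$ is a noise-free trajectory for $\delta=1$, then $(x(\delta t),\delta u(\delta t))$ is one for general $\delta$. Comparing costs gives $P_\delta\preceq P_1/\delta$. Theorem 1 gives $B^TP_\delta B\le2\sqrt2$.

The load vector is $f=B+\sqrt\delta\,(0,0,0,1)^T$, so the LQG cost satisfies

$$f^TP_\delta f\le4\sqrt2+2\|P_1\|.$$

The ratio $J_v/J_*$ is therefore unbounded as $\delta\to0$.

**Failure of vLQG.** Take a matched load, $C=0$, $(\omega_1^2,\omega_2^2)=(1,2)$ and $(b_1^2,b_2^2)=(40,16)$. The law

$$u=-(2q_1+\sqrt{76}\,\dot q_1)/b_1-8q_2/b_2 \tag{37}$$

gives the characteristic polynomial $\chi=s^4+\sqrt{76}s^3+13s^2+2\sqrt{76}s+14$, which is Hurwitz by Routh's test. With $t=\omega^2$,

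$$\begin{aligned}|\chi(\mathrm i\omega)|^2&=t^4+50t^3-107t^2-60t+196\\&=(t-1)^2(t-2)^2+40(t+1)(t-2)^2+16(t+2)(t-1)^2.\end{aligned}$$

This is identity (9). The monic Hurwitz factor is unique, and it determines the gain of a controllable single-input system. So (37) is the LQG law, and $J_*=\sqrt{76}$.

Deleting its displacement terms leaves the polynomial $(s^2+\sqrt{76}s+1)(s^2+2)$. The undamped mode is controllable from the noise, so $J_{vLQG}=\infty$. By (33), the law $u_{av}$ has cost $\sqrt{80}+\sqrt{32}<1.68\,J_*$.

Table 1  Worst-case cost relative to LQG

| Strategy | Damping | Load | Worst ratio |
| --- | --- | --- | --- |
| Best velocity feedback, or $u_{av}$ | Classical | Matched | $\max\{2,\sqrt{2n}\}$ |
| $u_{av}$, when $\eta<1$ | Classical | Matched | At most $1/(1-\eta)$ |
| Best velocity feedback, or $u_{\lambda_1}$ | Arbitrary | Matched | $(2+o(1))n$ |
| Best velocity feedback | None | Unrestricted | Unbounded for $n=2$ |
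| vLQG | None | Matched | Infinite for $n=2$ |

## 5. Conclusion

Under matched white noise, displacement feedback can reduce the energy cost of a linear structure only by a factor bounded in terms of $n$. The worst factor is exactly $\max\{2,\sqrt{2n}\}$ for classical damping and asymptotically $2n$ for arbitrary damping. For classical damping and separated frequencies, the benefit is of second order in the control strength. These guarantees require redesigned velocity gains, given by (5) and (7) or by (20), because truncating the LQG gain can destroy stability. The exact constant for arbitrary damping at a fixed $n\ge2$ is not determined here, and nonlinear restoring forces and spectra that vanish at high frequency are not covered.
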